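\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bS}{\mathbf S}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Sp}{\Sigma^\infty_+}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Approximation and recognition theorems for the Deligne--Mumford operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli spaces $\Mb_{0,n+1}$ of stable rational curves form an operad. We prove that its free algebra on a connected based space has the homotopy type of an infinite loop space, and that every connected algebra over it is a retract of an infinite loop space. For a disconnected algebra, the map from each component to the group completion factors through an infinite loop space. This applies to the Kontsevich spaces of any projective variety and to compactified Hurwitz spaces. We also show that a connected, homotopy associative and homotopy commutative $H$-space is a retract of an infinite loop space if its $p$-fold product is coherently invariant under cyclic permutation for every prime $p$.
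\end{abstract}
\maketitle

\section{Introduction}

This paper concerns spaces whose points can be multiplied by attaching them to a stable rational curve. Such spaces arise when one compactifies the classical finite dimensional models of double loop spaces. Here are three examples, each regarded as a space through the homotopy type of a stack \cite{No}.
\begin{enumerate}
\item[(a)] The stack $\coprod_{n\ge0}[\Mb_{0,n+1}/\bS_n]$ of stable rational curves with a root and $n$ unordered markings. The terms $n=0,1$ are points.
\item[(b)] For a complex projective variety $V$ with a base point, the stack of one-pointed genus $0$ stable maps to $V$ that send the marking to the base point. We include all degrees, with a single point in degree $0$.
\item[(c)] For a finite group $G$, the stack of admissible $G$-covers \cite{ACV} of stable rational curves with unordered branch points, trivialized over one further marking. We include a single point for the cover with no branch points.
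\end{enumerate}
Each is a homotopy commutative monoid $A$. We write $A_\infty$ for the identity component of its group completion. It has the homology of the limit of the components of $A$ as the number of points, or the degree, tends to infinity.

Before compactification, Segal identified the limit in (a) with a component of $\Omega^2S^2$, and the limit in (b), for $V=\mathbb P^r$ and parametrized maps, with a component of $\Omega^2\mathbb P^r$ \cite{Se1,Se2}. We ask what kind of space appears after compactification. Our main results have the following consequence.

\begin{thm}\label{geometric}
Let $A$ be one of the spaces \textup{(a)}, \textup{(b)}, \textup{(c)}.
\begin{enumerate}
\item The stabilization map from any component of $A$ to $A_\infty$ factors, up to homotopy, through an infinite loop space.
\item Two maps from a finite complex to $A_\infty$ are homotopic if and only if they are stably homotopic. In particular, $\pi_*(A_\infty)\to\pi_*^s(A_\infty)$ is injective.
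\item In case \textup{(a)}, $A_\infty$ is a retract of an infinite loop space.
\end{enumerate}
\end{thm}

Part (1) is false without the compactification; see Remark \ref{open}.

\subsection{Main results}

The \emph{Deligne--Mumford operad} $\cM$ has $\cM(n)=\Mb_{0,n+1}$ for $n\geq2$ and $\cM(0)=\cM(1)=*$. Composition glues the root of one curve to a marking of another. Composition with $\cM(0)$ forgets a marking.

\begin{defn}
An operad $\cO$ in spaces is \emph{polygonal} if $\cO(0)$ is contractible, every $\cO(n)$ is connected, and for every prime $p$ the cyclic group $C_p\subset\bS_p$ has a homotopy fixed point in $\cO(p)$.
\end{defn}

The operad $\cM$ is polygonal. The fixed point is $\mathbb P^1$, marked at the $p$th roots of unity and rooted at $\infty$.

Let $F_\cO(X)$ be the free $\cO$-algebra on a based space $X$, with the base point as unit. The next two theorems are counterparts of May's approximation and recognition theorems for the little cubes \cite{Ma}.

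\begin{thm}[Approximation]\label{approx}
Let $\cO$ be polygonal. There are connective spectra $E_k$ with $\bS_k$-action, for $k\geq1$, and an equivalence of spaces
\[
F_\cO(X)\simeq\Oi\bigvee_{k\geq1}(E_k\wedge X^{\wedge k})_{h\bS_k},
\]
natural in the connected based space $X$. There are also $\bS_n$-equivariant equivalences
\begin{equation}\label{partitions}
\Sp\cO(n)\simeq\bigvee_{\pi}\ \bigwedge_{B\in\pi}E_{|B|},
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.
\end{thm}

\begin{thm}[Recognition]\label{recog}
Let $\cO$ be polygonal. A connected space is a retract of a connected $\cO$-algebra if and only if it is a retract of an infinite loop space.
\end{thm}

Both theorems concern underlying homotopy types. We do not claim that the equivalence or the retractions preserve products.

For disconnected algebras we prove the following statement, which contains Theorem \ref{geometric}.

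\begin{thm}\label{completion}
Parts \textup{(1)} and \textup{(2)} of Theorem \ref{geometric} hold for every $\cM$-algebra $A$ with countably many components. If the stabilization maps \eqref{sequence} of $A$ become split injective after applying $\Sp$, then $A_\infty$ is a retract of an infinite loop space.
\end{thm}

\begin{rmk}[The spectra $E_k$]
For $\cO=\cM$, the homology of $E_k$ is free and lies in even degrees, since this holds for $\Mb_{0,k+1}$ \cite{Ke}. Writing $P$ for Poincar\'e polynomials, \eqref{partitions} gives
\[
\sum_{k\geq1}P(E_k)\frac{t^k}{k!}=\log\sum_{n\geq0}P(\cM(n))\frac{t^n}{n!}.
\]
In particular $E_1$ is the sphere spectrum, $E_2$ is contractible, and $E_3\simeq\Si S^2$.
\end{rmk}

\begin{rmk}[The fixed points are needed]
Suppose that $\cO(p)$ is a finite $C_p$-complex. An equivalence \eqref{partitions} makes $H_*(BC_p;\mathbb F_p)$ a summand of $H_*(\cO(p)_{hC_p};\mathbb F_p)$. The latter is then unbounded, so $C_p$ has a fixed point.
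\end{rmk}

\subsection{$H$-spaces and circle actions}

Applied to an endomorphism operad, Theorem \ref{recog} gives a criterion that involves only one operation for each prime.

\begin{thm}\label{hspace}
A connected space $A$ is a retract of an infinite loop space in each of the following cases.
\begin{enumerate}
\item $A$ is a homotopy associative and homotopy commutative $H$-space, and for every prime $p$ the product $A^p\to A$ extends over $(A^p)_{hC_p}$.
\item $A=\Omega^2Y$, and for every prime $p$ the action of $C_p\subset SO(2)$ by rotation of the loop coordinates is homotopically trivial.
\end{enumerate}
\end{thm}

In (1) we assume no higher associativity, and no Cartan or Adem relations.

\subsection{Relation to other work}

Drummond-Cole \cite{DC} proved that $\cM$ is obtained from the framed little discs by trivializing the circle. This describes the structure carried by an algebra, but not the homotopy types that result. As far as we know, no approximation or recognition theorem for $\cM$ had been proved or conjectured.

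Operads of surfaces of \emph{all} genera detect infinite loop spaces, by work of Tillmann \cite{Ti} and its extension in \cite{BBPTY}. Those arguments rest on Harer stability and do not apply in genus $0$. Ebert and Giansiracusa \cite{EG} used maps to infinite loop spaces to detect homology classes of $\Mb_{g,n}$, again for large $g$.

Structures like those in Theorem \ref{hspace}(1) were used by Kudo--Araki \cite{KA} and Dyer--Lashof \cite{DL} to define homology operations. Quillen's conjecture that a full system of transfers produces an infinite loop space was disproved by Kraines and Lada \cite{KL}. Theorem \ref{hspace} obtains a retract of one from much less data.

Several of our ingredients are known. The regular polygon in $\Mb_{0,p+1}$ underlies the quantum Steenrod operations \cite{SW}. Connectedness of $\Mb_{0,n}$ makes all gluing maps of a given arity agree on homology, as in \cite[\S2]{To}. Passing from a Sylow subgroup to $\bS_n$ by transfer is familiar from Kahn--Priddy \cite{KP}. Free algebras split stably by Cohen--May--Taylor \cite{CMT}, and Lemma \ref{kuhn} follows Kuhn's approach to such splittings \cite{Ku}. Lemma \ref{coalgebra} is part of the Milnor--Moore theory of species \cite{St,AM}, and Lemma \ref{dold} is an argument of Dold \cite{Do}.

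\subsection{Heuristic for Theorem \ref{approx}}

This subsection is motivation only, and no later argument depends on it.

Gluing curves and forgetting markings make the sequence $H_*(\cM(n))$ a commutative and cocommutative Hopf algebra in species. Over any field such a Hopf algebra is free on its primitives. This is the homological version of \eqref{partitions}.

To lift the statement to spectra, we must multiply $j$ classes in an $\bS_j$-invariant way. For $j\geq3$ no point of $\cM(j)$ is fixed by $\bS_j$. However, each Sylow subgroup fixes a tree of regular polygons, and in spectra we may form integer combinations of the orbits of these trees. Some combination has total multiplicity one. It lets us split the decomposables off $\Sp\cM(k)$, and $E_k$ is what remains. The projections to the $E_k$ are adjoint to a map from $F_\cM(X)$ to an infinite loop space. Goodwillie calculus reduces the claim that this map is an equivalence to the statement about species.

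\subsection{Structure of the paper}

In \S\ref{powers} we construct the stable power operations. In \S\ref{split} we collect facts about functors that are wedges of homogeneous ones, and in \S\ref{criterion} we prove a criterion for a functor to take values in infinite loop spaces. In \S\ref{group} we check the criterion for group completions of free algebras. The theorems above are proved in \S\ref{proofs}, and \S\ref{questions} lists what we leave open.

\begin{notation}
We work in the $\infty$-categories of spaces and spectra. Thus algebras, group actions, natural maps and colimits are homotopy coherent, and retracts are taken up to homotopy. We write $\Sph$ for the sphere spectrum. For a based space $Y$ we use the natural splitting $\Sp Y\simeq\Sph\vee\Si Y$. For a spectrum $W$ we put $\Sym W=\bigvee_{j\geq0}(W^{\wedge j})_{h\bS_j}$.
\end{notation}

\section{Stable power operations}\label{powers}

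Let $\cO$ be polygonal, and fix a point of $\cO(2)$. It defines a natural product on $\cO$-algebras. Since the spaces $\cO(n)$ are connected, this product is unital, associative and commutative up to homotopy, and every point of $\cO(j)$ acts by the $j$-fold product up to homotopy.

\begin{lem}\label{sylow}
For every $j$ there is an $\bS_j$-equivariant map $\Sph\to\Sp\cO(j)$, with trivial action on the source, whose underlying map is homotopic to the inclusion of a point.
\end{lem}

\begin{proof}
We may assume $j\geq2$. Fix a prime $p\leq j$ and a homotopy fixed point $z$ of $C_p$ in $\cO(p)$. Let $z_0\in\cO(1)$ be the identity, and define
\[
z_r=z\circ(z_{r-1},\dots,z_{r-1})\in\cO(p^r).
\]
By equivariance of composition, $z_r$ is a homotopy fixed point of the $r$-fold wreath product $P_r$ of $C_p$. Write $j=\sum c_rp^r$ in base $p$. Substituting $c_r$ copies of each $z_r$ into a point of $\cO(\sum c_r)$ gives a homotopy fixed point of the Sylow subgroup $P=\prod P_r^{c_r}$ of $\bS_j$.

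This is an equivariant map $\bS_j/P\to\cO(j)$. Composing with the transfer gives an equivariant map
\[
\Sph\to\Sp(\bS_j/P)\to\Sp\cO(j),
\]
whose class in $\pi_0\Sp\cO(j)=\mathbb Z$ is $[\bS_j:P]$. As $p$ varies, these indices have greatest common divisor $1$. So an integer combination of the maps has class $1$.
\end{proof}

\begin{defn}
Let $F$ be a functor to spaces with a natural product that is unital, associative and commutative up to homotopy. We say that $F$ has \emph{stable powers} if there are natural maps
\[
\theta_j\colon\big((\Sp F)^{\wedge j}\big)_{h\bS_j}\to\Sp F\qquad(j\geq0)
\]
whose restrictions to $(\Sp F)^{\wedge j}$ induce the $j$-fold Pontryagin product on homology with coefficients in any field.
\end{defn}

No compatibility among the $\theta_j$ is required.

\begin{prop}\label{haspowers}
The forgetful functor from $\cO$-algebras to spaces has stable powers.
\end{prop}

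\begin{proof}
Smash the map of Lemma \ref{sylow} with $\Sp A^j$, pass to homotopy orbits, and compose with the action $(\cO(j)\times A^j)_{h\bS_j}\to A$.
\end{proof}

\section{Split functors}\label{split}

In this section and the next, all functors are defined on connected based spaces. For a spectrum $C$ with $\bS_n$-action, write $C[X]=(C\wedge X^{\wedge n})_{h\bS_n}$.

A functor $\Phi$ to spectra has a Taylor tower $P_n\Phi$, layers $D_n\Phi$, and derivatives $\partial_n\Phi$, which are spectra with $\bS_n$-action. These depend only on the values of $\Phi$ on connected spaces. We use three results of Goodwillie \cite{Go}.
\begin{itemize}
\item The constructions $P_n$, $D_n$ and $\partial_n$ preserve colimits of functors.
\item The assignment $C\mapsto C[-]$ is an equivalence onto the $n$-homogeneous functors that preserve filtered colimits. Its inverse is $\partial_n$.
\item We have $\partial_n\Phi\simeq\colim_N\Sigma^{-nN}\mathrm{cr}_n\Phi(S^N,\dots,S^N)$, where $\mathrm{cr}_n$ is the cross effect.
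\end{itemize}

\begin{defn}
A functor is \emph{split} if it is equivalent to $\bigvee_{n\geq0}C_n[-]$, with every $C_n$ connective.
\end{defn}

In that case $\partial_n\Phi\simeq C_n$ and $P_n\Phi\simeq\bigvee_{k\leq n}C_k[-]$. The tower converges, because $C_k[X]$ is $(k-1)$-connected.

\begin{lem}\label{closure}
\begin{enumerate}
\item A map of split functors that is an equivalence on every derivative is an equivalence.
\item Wedges, finite smash products and retracts of split functors are split.
\item If $W=\bigvee_{k\geq1}E_k[-]$ is split, then so is $\Sym W$, and $\partial_n\Sym W$ is the right side of \eqref{partitions}.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the map is an equivalence on every layer, hence on every $P_n$, and both towers converge. Part (3) and the claims about wedges and smash products follow by distributing smash products over wedges.

Let $\Phi$ be a retract of a split functor $\Psi$. Then $D_n\Phi$ is a retract of $D_n\Psi$, so it has the form $C[-]$ with $C$ connective. Using the splitting of $\Psi$, form the composite $D_n\Phi\to D_n\Psi\to\Psi\to\Phi$. It induces the identity on $D_n$. Hence $\bigvee_nD_n\Phi\to\Phi$ is an equivalence on all layers. The tower of $\Phi$ converges, being a retract of the tower of $\Psi$. So this map is an equivalence.
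\end{proof}

Fix a field $\Bbbk$. A \emph{species} is a functor from finite sets and bijections to graded $\Bbbk$-vector spaces. We call $|S|$ the \emph{arity} of the value on $S$. The tensor product of species is
\[
(V\otimes V')(S)=\bigoplus_{S=T\sqcup U}V(T)\otimes V'(U).
\]
Let $\cH\Phi$ be the species given in arity $n$ by $H_*(\partial_n\Phi;\Bbbk)$. The derivatives of a split functor are connective. So a map of split functors is an equivalence on $\partial_n$ if and only if it is an isomorphism on $\cH$ in arity $n$ for every field.

\begin{lem}\label{product}
For split functors there is a natural isomorphism $\cH(\Phi\wedge\Psi)\cong\cH\Phi\otimes\cH\Psi$, compatible with associativity and symmetry. The effect of a natural map on $\cH$ depends only on its effect on the groups $H_*(\Phi(X);\Bbbk)$.
\end{lem}

\begin{proof}
Let $X=\bigvee_{s\in S}S^N$, with $N$ even. Collapsing individual spheres defines commuting idempotents on $X$. They give a decomposition $H_*\Phi(X)=\bigoplus_{T\subset S}h_T\Phi$, where $h_T\Phi$ is killed by the idempotents indexed by $T$ and fixed by the others. The summand $h_T\Phi$ is the homology of the cross effect in the variables $T$. Thus $\cH\Phi(S)$ is the colimit over $N$ of $h_S\Phi$, shifted down by $N|S|$. This proves the second claim.

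The K\"unneth formula gives
\[
h_S(\Phi\wedge\Psi)=\bigoplus_{T\cup U=S}h_T\Phi\otimes h_U\Psi.
\]
For a split functor, $h_T$ vanishes below degree $N|T|$. So the terms with $T\cap U\neq\emptyset$ vanish below degree $N(|S|+1)$ and do not contribute to the colimit.
\end{proof}

Let $V$ be a species with $V(\emptyset)=0$. The free commutative algebra $\Sym V$ has one summand $\bigotimes_{B\in\pi}V(B)$ for each set partition $\pi$. We make it a bialgebra by declaring $V$ primitive. In the situation of Lemma \ref{closure}(3), we have $\cH\Sym W=\Sym\cH W$ as algebras.

\begin{lem}\label{coalgebra}
A coalgebra endomorphism of $\Sym V$ that restricts to the identity on $V$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\bar\Delta^{(j)}$ be the iterated reduced coproduct with $j$ factors. It sends a monomial with $j$ blocks to the sum over all orderings of its blocks. Different orderings lie in different summands of $V^{\otimes j}$. Hence $\bar\Delta^{(j)}$ embeds $\Sym^jV$ in $V^{\otimes j}$, in every characteristic.

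By coassociativity, $\bar\Delta^{(j)}$ is injective on $\Sym^lV$ for all $l\geq j$. It preserves the total number of blocks and vanishes for $l<j$. So, in positive arity, $\Sym^{\leq j}V$ is the kernel of $\bar\Delta^{(j+1)}$. The endomorphism therefore preserves this filtration. It is the identity on each quotient $\Sym^jV\subset V^{\otimes j}$, and the filtration is finite in each arity.
\end{proof}

\begin{lem}\label{kuhn}
Let $W$ be a $0$-connected spectrum, and let $s\colon W\to\Si\Oi W$ be a section of the counit. Then the map of $E_\infty$-rings $\kappa\colon\Sym W\to\Sp\Oi W$ extending $s$ is an equivalence.
\end{lem}

\begin{proof}
Both rings are connective and augmented over $\Sph$, and both have $\pi_0=\mathbb Z$. The Andr\'e--Quillen homology spectrum of $\Sym W$ at the augmentation is $W$. That of $\Sp\Oi W$ is also $W$, and the universal map from the augmentation ideal is the counit \cite{BM,Ku}. So $\kappa$ induces the identity on these spectra.

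It follows that the relative cotangent complex of $\kappa$ vanishes after base change to $\Sph$. It is bounded below, and the augmentation is an isomorphism on $\pi_0$, so it vanishes. A map of connective $E_\infty$-rings that is an isomorphism on $\pi_0$ and has vanishing cotangent complex is an equivalence \cite[\S7.4.3]{Lu}.
\end{proof}

\section{The splitting criterion}\label{criterion}

\begin{thm}\label{main}
Let $F$ be a functor from connected based spaces to connected based spaces, with $F(*)$ contractible. Suppose that a natural product makes each $F(X)$ a homotopy associative and homotopy commutative $H$-space. Suppose also that $\Sp F$ is split and that $F$ has stable powers. Then there is a split functor $W=\bigvee_{k\geq1}E_k[-]$ with natural equivalences
\[
F\simeq\Oi W,\qquad\Sp F\simeq\Sym W.
\]
\end{thm}

\begin{proof}
By Lemma \ref{closure}, we may fix a splitting $\Si F\simeq\bigvee_{k\geq1}C_k[-]$. We will construct $E_k$ inductively as an equivariant retract of $C_k$. By Lemma \ref{product}, the product and the diagonal of $F$ make $H=\cH(\Sp F)$ a commutative bialgebra, with $H(\emptyset)=\Bbbk$.

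\emph{Setup.} Let $U$ be a wedge of retracts $E_k[-]$ of distinct summands $C_k[-]$. We have maps $i\colon U\to\Si F$ and $e\colon\Si F\to U$ with $ei\simeq\mathrm{id}$. Let $J\colon F\to\Oi U$ be adjoint to $e$. Then $\Si J\circ i$ is a natural section of the counit, so Lemma \ref{kuhn} gives a natural equivalence
\begin{equation}\label{kappa}
\kappa\colon\Sym U\xrightarrow{\ \simeq\ }\Sp\Oi U.
\end{equation}
In particular $\Sp\Oi U$ is split. We also obtain the following fact.
\begin{itemize}
\item[$(*)$] If $U$ has no terms of degree $\leq n$, then $\cH(\Sp\Oi U)$ vanishes in arities $1,\dots,n$, and the counit identifies it with $\cH U$ in arity $n+1$.
\end{itemize}

Given $E_1,\dots,E_n$, put $W_n=\bigvee_{k\leq n}E_k[-]$ and $V_n=\cH W_n$. Let $J_n\colon F\to\Oi W_n$ be the map above, and put $H_n=\cH(\Sp\Oi W_n)$. The map $J_{n*}\colon H\to H_n$ preserves coproducts, because $J_n$ is a map of spaces. Our induction hypothesis is that, for every field:
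\begin{itemize}
\item[$(\mathrm P_n)$] the elements of $i_*V_n\subset H$ are primitive;
\item[$(\mathrm I_n)$] $J_{n*}$ is an isomorphism in arities $\leq n$.
\end{itemize}
Both statements hold for $n=0$, where $W_0=0$.

\emph{Construction of $E_{n+1}$.} Define
\[
\mu\colon\Sym W_n\to\Sp F
\]
on the $j$th summand by $\theta_j\circ(i^{\wedge j})_{h\bS_j}$. By Lemma \ref{product}, $\mu_*\colon\Sym V_n\to H$ is the algebra map extending $i_*$. By $(\mathrm P_n)$ it is a map of bialgebras.

Similarly, $\kappa_*\colon\Sym V_n\to H_n$ is the algebra map extending $J_{n*}i_*$. The image of $J_{n*}i_*$ is primitive, so $\kappa_*$ is an isomorphism of bialgebras. Hence $\kappa_*^{-1}J_{n*}\mu_*$ is a coalgebra endomorphism of $\Sym V_n$ that is the identity on $V_n$. By Lemma \ref{coalgebra} it is an isomorphism.

This holds for every field, so $\Sp J_n\circ\mu$ is an equivalence on all derivatives. Therefore
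\[
\rho=\partial_{n+1}(\Sp J_n)\colon C_{n+1}\to\partial_{n+1}(\Sp\Oi W_n)
\]
has an $\bS_{n+1}$-equivariant section. Let $E_{n+1}$ be the fiber of $\rho$. The section determines an equivariant retraction $r\colon C_{n+1}\to E_{n+1}$, and $(\rho,r)$ is an equivalence. In particular $E_{n+1}$ is connective.

\emph{Proof of $(\mathrm P_{n+1})$.} Let $y\in H_*(E_{n+1})=\ker\rho_*$. Since $J_{n*}y=0$, the reduced coproduct of $y$ is killed by $J_{n*}\otimes J_{n*}$. Its components involve only arities $\leq n$, where this map is injective by $(\mathrm I_n)$. So $y$ is primitive.

\emph{Proof of $(\mathrm I_{n+1})$.} We have $\Oi W_{n+1}=\Oi W_n\times\Oi E_{n+1}[-]$. By Lemma \ref{product} and $(*)$, the first projection identifies $H_{n+1}$ with $H_n$ in arities $\leq n$. In arity $n+1$, the two projections and the counit identify $H_{n+1}$ with the direct sum of $H_n$ and $H_*(E_{n+1})$. Under this identification $(J_{n+1})_*$ is $(\rho_*,r_*)$, which is an isomorphism.

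\emph{Conclusion.} Let $W=\bigvee_{k\geq1}E_k[-]$, and let $J\colon F\to\Oi W$ be the associated map. Apply $(*)$ to $\bigvee_{k>n}E_k[-]$. It shows that the projection $\Oi W\to\Oi W_n$ is an isomorphism on $\cH\Sp$ in arities $\leq n$. By $(\mathrm I_n)$ for all $n$, the map $\Sp J$ is an equivalence on every derivative. It is an equivalence by Lemma \ref{closure}.

Thus $J$ is a homology equivalence between connected $H$-spaces, and hence an equivalence. The second assertion follows from \eqref{kappa}.
\end{proof}

\section{Group completions}\label{group}

The Fulton--MacPherson model of the little $2$-discs operad maps to $\cM$, by forgetting the angle of each screen; see \cite{KSV}. So an $\cM$-algebra $A$ is an $E_2$-algebra, and its group completion $A^\gp=\Omega BA$ is naturally a double loop space.

Suppose that $\pi_0A$ is countable. Choose points $a_1,a_2,\dots$ of $A$ whose classes generate the monoid $\pi_0A$, with each class occurring infinitely often. Put $b_n=a_1\cdots a_n$, and let $A_{(n)}$ be the component of $b_n$. Multiplication by the $a_n$ gives the \emph{stabilization maps}
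\begin{equation}\label{sequence}
A_{(0)}\to A_{(1)}\to A_{(2)}\to\cdots.
\end{equation}
The maps $\iota_n(y)=yb_n^{-1}$ induce a map $\colim_nA_{(n)}\to A_\infty$. The group completion theorem says that it is a homology equivalence \cite{MS}, and in fact an acyclic map \cite{RW}.

For an unbased space $Y$, let
\[
M(Y)=\coprod_{N\geq0}(\cM(N)\times Y^N)_{h\bS_N}
\]
be the free $\cM$-algebra on $Y$. We write $y\mapsto[y]$ for the inclusion of $Y$. Define a double loop space
\[
R(Y)=\mathrm{fib}\big(M(Y)^\gp\to M(\pi_0Y)^\gp\big).
\]
The map in this formula is bijective on components. A choice of base point in each component of $Y$ gives a section of it, and so an equivalence of $H$-spaces
\begin{equation}\label{Rsplit}
M(Y)^\gp\simeq R(Y)\times M(\pi_0Y)^\gp.
\end{equation}
In particular $R(Y)$ is connected.

Let $I$ be a nonempty countable set, whose elements we call colors, and let $X$ be a connected based space. The components of $M(X\times I)$ are indexed by the number of markings of each color. We stabilize by the points $[(*,c)]$, for $c\in I$.

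\begin{lem}\label{dold}
After applying $\Sp$, each stabilization map of $M(X\times I)$ has a retraction that is natural in $X$.
\end{lem}

\begin{proof}
Fix a color $c$, and fix the number of markings of every other color. Let $L_r$ be $\Sp$ of the component with $r$ markings of color $c$, and put $L_{-1}=0$. Write $s\colon L_{r-1}\to L_r$ for stabilization and $q\colon L_r\to\bar L_r$ for its cofiber.

For $l\leq r$, the choices of $l$ markings of color $c$ form a finite cover of this component. Let $t_{r,l}\colon L_r\to L_l$ be its transfer, followed by the map that forgets the other markings of color $c$. These maps are natural in $X$, and $t_{r,r}=\mathrm{id}$. Sorting the choices by whether they contain the new marking gives
\[
t_{r+1,l}\,s=t_{r,l}+s\,t_{r,l-1}\qquad(l\leq r)
\]
on homology.

We show by induction that $T_r=(qt_{r,l})_{l\leq r}\colon L_r\to\bigvee_{l\leq r}\bar L_l$ is an equivalence. This is clear for $r=0$. Let $\tau=(qt_{r+1,l})_{l\leq r}$. Since $qs=0$, the maps $\tau s$ and $T_r$ agree on homology. So $\tau s$ is an equivalence. Hence $(\tau s)^{-1}\tau$ is a natural retraction of $s$, and $T_{r+1}=(\tau,q)$ is an equivalence.
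\end{proof}

\begin{prop}\label{reduced}
If $Y$ is connected, then $R(Y)$ has the homotopy type of an infinite loop space. If $Y$ has countably many components, then $R(Y)$ is a retract of an infinite loop space.
\end{prop}

\begin{proof}
We check the hypotheses of Theorem \ref{main} for $F(X)=R(X\times I)$. This is a functor to connected double loop spaces, and $F(*)$ is contractible. Write $M=M(X\times I)$. By \eqref{Rsplit} there is a natural map $\lambda\colon M\to M^\gp\to F$ that is multiplicative up to homotopy.

By Lemma \ref{dold}, $\colim_n\Sp M_{(n)}$ is naturally a wedge of summands, the $n$th of which is a summand of $\Sp M_{(n)}$. So the map from $\bigvee_n\Sp M_{(n)}$ to the colimit has a natural section. Using the group completion theorem, we obtain a natural map
\[
\sigma\colon\Sp F\to\Sp M_\infty\simeq\colim_n\Sp M_{(n)}\to\bigvee_n\Sp M_{(n)}\to\Sp M.
\]
The points $b_n$ come from $M(I)$, so translation by $b_n^{-1}$ does not change the projection to $F$, up to homotopy. Hence $\lambda\sigma$ induces the identity on homology with any coefficients. In particular $\Sp F$ is a natural retract of $\Sp M$.

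The functor $\Sp M$ is split, as we see by expanding $\Sp X^N=(\Sph\vee\Si X)^{\wedge N}$. So $\Sp F$ is split by Lemma \ref{closure}. Let $\theta_j$ be the stable powers of $M$ from Proposition \ref{haspowers}. On homology, $\lambda\circ\theta_j\circ(\sigma^{\wedge j})_{h\bS_j}$ sends $y_1\otimes\dots\otimes y_j$ to
\[
\lambda_*(\sigma_*y_1\cdots\sigma_*y_j)=y_1\cdots y_j.
\]
Thus $F$ has stable powers, and $R(X\times I)$ is an infinite loop space by Theorem \ref{main}.

Taking $I$ to be a point proves the first claim. For the second, choose base points in the components $Y_c$ of $Y$, and put $I=\pi_0Y$ and $X=\bigvee_cY_c$. Then $Y$ is a retract of $X\times I$, so $R(Y)$ is a retract of $R(X\times I)$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{approx}]
The functor $\Sp$ is a symmetric monoidal left adjoint. So $\Sp F_\cO(X)$ is the free $\cO$-algebra in spectra on the unital object $\Sph\to\Sph\vee\Si X$. Equivalently, it is the free $\cO$-algebra on the spectrum $\Si X$. This gives the natural splitting of \cite{CMT},
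\[
\Sp F_\cO(X)\simeq\bigvee_{n\geq0}(\Sp\cO(n))[X].
\]
It shows that $F_\cO(X)$ is connected. It also shows that $F_\cO(*)$ is an acyclic $H$-space, and hence contractible. The functor $F_\cO$ has stable powers by Proposition \ref{haspowers}, so Theorem \ref{main} applies. We obtain \eqref{partitions} by applying $\partial_n$ to $\Sp F_\cO\simeq\Sym W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recog}]
A connected algebra $A$ is a retract of $F_\cO(A)$, which is an infinite loop space by Theorem \ref{approx}. Conversely, a connected retract of an infinite loop space is a retract of its identity component. That component is an $\cO$-algebra through the map from $\cO$ to the $E_\infty$-operad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hspace}]
In case (1), let $\cO(n)$ be the component of the $n$-fold product in the space $\mathrm{Map}_*(A^n,A)$ of based maps. Free and based homotopy classes of maps into a connected $H$-space agree. So the hypotheses on the product imply that these components are preserved by composition and by the symmetric groups. They form an operad that acts on $A$, with $\cO(0)=*$.

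An extension of the product over $(A^p)_{hC_p}$ is a homotopy fixed point in $\mathrm{Map}(A^p,A)$. Multiplication by constant maps gives an equivariant equivalence
\[
\mathrm{Map}_*(A^p,A)\times A\to\mathrm{Map}(A^p,A),
\]
where $C_p$ acts trivially on the factor $A$. Projecting to the first factor gives a homotopy fixed point in $\cO(p)$. So $\cO$ is polygonal, and Theorem \ref{recog} applies.

In case (2), let $\zeta$ be the rotation of the disc through $2\pi/p$. Choose a little disc $d$ whose rotates $\zeta^kd$ are disjoint. Inserting $p$ double loops along the embeddings $\zeta^kd$ gives a map $A^p\to A$ homotopic to the product. It carries cyclic permutation to rotation, so it induces a map $(A^p)_{hC_p}\to A_{hC_p}$. By hypothesis the identity of $A$ extends to a map $A_{hC_p}\to A$. Composing the two maps puts us in case (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion}]
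\emph{Factorization.} Let $Y$ be a component of $A$, and let $b\in Y$. The composite $Y\to M(Y)\to M(*)$ is constant. So $y\mapsto[y][b]^{-1}$ lifts to a map
\[
\eta_Y\colon Y\to R(Y).
\]
The algebra map $M(Y)\to A$ induces a map $R(Y)\to A_\infty$, whose composite with $\eta_Y$ is the stabilization map $y\mapsto yb^{-1}$. By Proposition \ref{reduced}, $R(Y)$ is an infinite loop space.

\emph{Maps from finite complexes.} Let $B_n$ be the plus construction of $A_{(n)}$ with respect to the maximal perfect subgroup of its fundamental group. We claim that $\colim_nB_n\to A_\infty$ is an equivalence. It is acyclic by the group completion theorem, so it suffices to show that its source has abelian fundamental group.

Put $Y=A_{(n)}$ and $\Gamma=\pi_1Y$. For large $m$, the map $Y\to A_{(m)}$ factors up to homotopy through multiplication by $b_n^4$, and hence through $(\cM(5)\times Y^5)_{h\bS_5}$. Since $\Mb_{0,6}$ is simply connected, this space has fundamental group $\Gamma\wr\bS_5$, and $\Gamma$ maps to the first factor of $\Gamma^5$. The normal closure of the alternating group in $\Gamma\wr\bS_5$ is perfect. It contains $(\gamma,\gamma^{-1},1,1,1)$ and $(\delta,1,\delta^{-1},1,1)$, whose commutator is $([\gamma,\delta],1,1,1,1)$. So $[\Gamma,\Gamma]$ dies in $\pi_1B_m$, and the claim follows.

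Maps from $Y$ to a connected $H$-space extend over $Y\to B_n$, uniquely up to homotopy. Therefore $B_n\to A_\infty$ also factors through $R(Y)$.

Now let $K$ be a finite complex, and let $f,g\colon K\to A_\infty$ be stably homotopic. They lift to some $B_n$. After increasing $n$, the two lifts become homotopic on applying $\Sp$. By adjunction, their composites with any map from $B_n$ to an infinite loop space are homotopic. Hence $f\simeq g$.

\emph{The retraction.} Suppose that the maps \eqref{sequence} are stably split injective. Put $T=\colim_nA_{(n)}$ and $R=R(A)$. The structure map $M(A)\to A$ induces an $H$-map $u\colon R\to A_\infty$. By Proposition \ref{reduced}, it suffices to find a homotopy section of $u$. We write homotopy classes of maps into double loop spaces additively. By \eqref{Rsplit}, identities between maps into $R$ may be checked in $M(A)^\gp$.

The maps $\sigma_n\colon A_{(n)}\to R$ given by $\sigma_n(y)=[y]-[b_n]$ satisfy $u\sigma_n=\iota_n$. We correct them so that they become compatible.

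Put $Y=A_{(n)}$, based at $b_n$, and put $a=a_{n+1}$. Let $\alpha,\beta\colon M(Y)\to M(A)$ be the algebra maps that extend $y\mapsto[ya]$ and $y\mapsto[y][a]$. Both of these maps on $Y$ become constant in $M(\pi_0A)$. So $\alpha$ and $\beta$ cover algebra maps $M(*)\to M(\pi_0A)$, and they induce maps $R(Y)\to R$. Their composites with $M(A)\to A$ agree, since both extend $y\mapsto ya$. Consequently
\[
u(\alpha-\beta)=0,\qquad(\alpha-\beta)\eta_Y=\sigma_{n+1}|_Y-\sigma_n.
\]
The map $Y\to T$ is stably split injective and $R(Y)$ is an infinite loop space. So $\eta_Y$ extends to a map $\tilde\eta\colon T\to R(Y)$. Define $\delta_n=(\alpha-\beta)\tilde\eta\colon T\to R$, and put
\[
\sigma'_n=\sigma_n-\sum_{l<n}\delta_l|_{A_{(n)}}.
\]
Then $\sigma'_{n+1}$ restricts to $\sigma'_n$, and $u\sigma'_n=\iota_n$.

Choose a map $T\to R$ that restricts to every $\sigma'_n$. Since $R$ is a connected $H$-space, this map extends over the homology equivalence $T\to A_\infty$ to a map $\sigma\colon A_\infty\to R$. The self-map $u\sigma$ of the connected $H$-space $A_\infty$ induces the identity on homology. It is therefore an equivalence, and $u$ has a section.
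\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
In each example, a curve $C\in\cM(n)$ acts on $n$ objects as follows. Forget the markings of $C$ that are assigned the unit, and attach the remaining objects at the remaining markings. In (b), send $C$ to the base point of $V$. In (c), give $C$ the trivial cover, and glue by the trivializations.

This defines an $\cM$-algebra in stacks. Passing to homotopy types preserves finite products, so we obtain an $\cM$-algebra in spaces with countably many components. Parts (1) and (2) follow from Theorem \ref{completion}. In case (a) the algebra is $M(*)$, whose stabilization maps are stably split by Lemma \ref{dold}. This gives (3).
\end{proof}

\begin{rmk}\label{open}
Let $r\geq2$. The space of based degree one holomorphic maps $\mathbb P^1\to\mathbb P^r$ is equivalent to $S^{2r-1}$, and its stabilization map is the inclusion of the bottom cell of $\Omega^2S^{2r+1}$. If this map factored through an infinite loop space, it would extend over $\Oi\Si S^{2r-1}$.

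By Miller's theorem \cite{Mi}, the $p$-completion of $\Omega^2S^{2r+1}$ is $BC_p$-null. By McGibbon's theorem \cite{McG}, the $BC_p$-nullification of a simply connected infinite loop space has contractible $p$-completion. The bottom cell would then be null after $p$-completion, which is false. So Theorem \ref{geometric}(1) fails for the uncompactified spaces.
\end{rmk}

\section{Further questions}\label{questions}

\subsection{Extensions of Theorem \ref{geometric}}

Let $W=\bigvee_k(E_k)_{h\bS_k}$ for the operad $\cM$. By \eqref{partitions},
\[
\Sp\coprod_n[\Mb_{0,n+1}/\bS_n]\simeq\Sym W.
\]
Is the group completion of this space equivalent to $\Oi W$? Theorem \ref{approx} does not decide this, because the Taylor towers in its proof do not converge at $X=S^0$.

In cases (b) and (c) we have not shown that $A_\infty$ is itself a retract of an infinite loop space. For which $V$ and $G$ are the stabilization maps stably split?

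\subsection{Algebras over $\cM$}

Is there a connected $\cM$-algebra that does not have the homotopy type of an infinite loop space? Our construction of $E_k$ uses integer combinations of Sylow transfers. Does $E_k$ have a direct description in terms of the boundary strata of $\Mb_{0,k+1}$?

\end{document}
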